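\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathscr P}
\newcommand{\SSS}{\mathscr S}
\newcommand{\FF}{\mathscr F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\operatorname{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Factors of type III from one set of primes at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

An infinite subset $\SSS$ of the set $\PP$ of primes and an inverse temperature $\beta\in(0,1]$ determine the ITPFI factor
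\begin{equation*}
M_{\beta,\SSS}=\bigotimes_{p\in\SSS}\,(\BB(\ell^2(\N)),\phi(\beta,p)).
\end{equation*}
Here $\phi(\beta,a)$, for real $a>1$, is the normal state whose density has the simple eigenvalues $(1-a^{-\beta})a^{-\beta k}$, $k\geqslant0$. For $\SSS=\PP$ these factors come from the equilibrium states of the Bost--Connes system \cite{BC}. For $\beta=1$ they are the von Neumann algebras of the restricted products over $\SSS$ of the $p$-adic $ax+b$ groups \cite{Bl}, and they also underlie the quantum groups of \cite{Fi}.

F. P. Boca and A. Zaharescu \cite{BZ} studied Connes' invariants of $M_{\beta,\SSS}$ when $\beta$ is fixed and $\SSS$ is chosen in terms of $\beta$. They proved that every type III$_\lambda$ occurs, and that $\T(M_{\beta,\SSS})$ can be made to contain a given countable group and to avoid a given countable subset of its complement.

A set of primes, however, carries a factor at every temperature. We prescribe the invariants on an arbitrary set of temperatures, and determine exactly when a single $\SSS$ realizes all of them. For the type the answer is as follows.

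\begin{thm}\label{A}
Let $B$ be a non-empty subset of $(0,1]$ and let $\lambda:B\to[0,1]$. There is a set $\SSS\subset\PP$ such that $M_{\beta,\SSS}$ has type ${\rm III}_{\lambda(\beta)}$ for every $\beta\in B$ if and only if the following hold for all $\alpha<\beta$ in $B$ with $\lambda(\alpha)\neq1$:
\begin{itemize}
\item[(i)] $\alpha\geqslant3\beta-2$;
\item[(ii)] $\lambda(\beta)=0$, or $\lambda(\beta)^{1/\beta}=\lambda(\alpha)^{k/\alpha}$ for some integer $k\geqslant1$.
\end{itemize}
\end{thm}

For instance, given $0<\lambda<1$, one set of primes can produce the Powers factors $R_{\lambda^\beta}$ for all $\beta\in[a,b]$ precisely when $1-a\leqslant3(1-b)$.

For a countable subgroup $G$ of $\R$, let $R(G)$ be the injective type III factor whose flow of weights is the translation action of $\R$ on the compact dual of the discrete group $G$. Then $\T(R(G))=G$. The factor $R(\{0\})$ is the Araki--Woods type III$_1$ factor $R_\infty$, one has $R(2\pi\Z/\log\lambda)=R_\lambda$, and $R(G)$ has type III$_0$ when $G$ is not cyclic.

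\begin{thm}\label{B}
Let $B$ be a non-empty subset of $(0,1]$ and let $G_\beta$, $\beta\in B$, be countable subgroups of $\R$. There is a set $\SSS\subset\PP$ such that $\T(M_{\beta,\SSS})=G_\beta$ for every $\beta\in B$ if and only if the following hold for all $\alpha<\beta$ in $B$:
\begin{itemize}
\item[(i)] $\alpha G_\alpha\subset\beta G_\beta$;
\item[(ii)] $G_\alpha$ has rank at most one;
\item[(iii)] $G_\alpha=\{0\}$ if $\alpha<3\beta-2$.
\end{itemize}
In that case $\SSS$ can be taken of density $0$ in $\PP$ and such that $M_{\beta,\SSS}\cong R(G_\beta)$ for every $\beta\in B$.
\end{thm}

When $B$ is a point all the conditions are empty. We then recover the realization results in Theorems 1.1 and 1.2 of \cite{BZ}, with separation strengthened to equality. In particular, every $R(G)$ is the von Neumann algebra of a restricted product of $p$-adic $ax+b$ groups.

The closest earlier work outside \cite{BZ} concerns a single infinite tensor product of $2\times2$ matrices (an ITPFI$_2$ factor), with no restriction on the eigenvalues. T. Hamachi and M. Osikawa \cite{HO} showed that $R(G)$ is ITPFI$_2$ when $G$ has rank one. T. Giordano and G. Skandalis \cite[Proposition 1.1]{GS} realized every countable group as the T-group of an ITPFI$_2$ factor. T. Berendschot and S. Vaes \cite[Theorems 3.8 and 3.9]{BV} proved that every $R(G)$ is ITPFI$_2$. Like the last authors, we work with the description of the flow of weights by random walks, due to A. Connes and E. J. Woods \cite{CW}. It is recalled in \S2.

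In \S3 we isolate the part played by the primes. By a \emph{list} we mean a sequence $X=(x_i)_{i\geqslant1}$ of positive numbers, called \emph{energies}, for which the numbers
\begin{equation*}
N_n(X)=\lvert\{i:n\leqslant x_i<n+1\}\rvert
\end{equation*}
are finite and grow at most exponentially. Repetitions are allowed. Put
\begin{equation*}
M_{\beta,X}=\bigotimes_i\,(\BB(\ell^2(\N)),\phi(\beta,e^{x_i})),\qquad
D(X)=\Big\{\beta\in(0,1]:\sum_n\frac{n^2N_n(X)^3}{e^{(2+\beta)n}}<\infty\Big\}.
\end{equation*}
We identify a set of primes $\SSS$ with the list $(\log p)_{p\in\SSS}$.

\begin{thm}\label{C}
Let $(M_\beta)_{\beta\in(0,1]}$ be a family of factors. There is an infinite set $\SSS\subset\PP$ with $M_\beta\cong M_{\beta,\SSS}$ for all $\beta$ if and only if there is a list $X$ such that
\begin{equation*}
M_\beta\cong M_{\beta,X}\quad\text{for }\beta\in D(X),\qquad M_\beta\cong R_\infty\quad\text{for }\beta\notin D(X).
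\end{equation*}
\end{thm}

In \S4 we compare two temperatures. It turns out that a countable T-group at one value of $\beta$ forces the factors at all smaller values to be determined by their T-groups.

\begin{thm}\label{D}
Let $\SSS\subset\PP$ and $0<\alpha<\beta\leqslant1$, and suppose that $M_{\beta,\SSS}$ has type {\rm III}.
\begin{itemize}
\item[(i)] If $\T(M_{\beta,\SSS})$ is countable, then $M_{\alpha,\SSS}\cong R(G)$ for a group $G$ of rank at most one.
\item[(ii)] If $\T(M_{\beta,\SSS})$ is uncountable, then $\alpha\T(M_{\alpha,\SSS})\subsetneq\beta\T(M_{\beta,\SSS})$.
\end{itemize}
\end{thm}

The constructions needed for Theorems \ref{A} and \ref{B} are carried out in \S5, where we also determine which types can accompany a given family of countable T-groups. Families containing uncountable T-groups are parametrized by Theorem \ref{C} and constrained by Theorem \ref{D}, but we do not obtain an intrinsic description of them.

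\medskip
{\bf Notation.} Throughout the paper:
\begin{itemize}
\item[] $\pi(y)$ counts the primes up to $y$;
\item[] $\|x\|=\operatorname{dist}(x,\Z)$ for real $x$;
\item[] $\|\cdot\|_1$ is the total variation norm of a measure, or the norm of $L^1(\R)$;
\item[] $g_s(x)=g(x-s)$, and $\widehat\mu(t)=\int e^{itx}\,d\mu(x)$;
\item[] the rank of a subgroup of $\R$ is the dimension of its span over $\Q$;
\item[] the trivial group counts as cyclic;
\item[] $X\sqcup Y$ is the union of two lists, with multiplicities added;
\item[] the \emph{$\beta$-mass} of a family of energies is the sum of $e^{-\beta x}$ over that family.
\end{itemize}

\section{Lists of energies and flows of weights}

Let $X$ be a list and let $I(X)$ be the set of $\beta\in(0,1]$ for which $X$ has infinite $\beta$-mass. Put
\begin{equation*}
\psi_\beta(t)=\sum_ie^{-\beta x_i}\sin^2(tx_i/2),\qquad H_\beta(X)=\{t\in\R:\psi_\beta(t)<\infty\}.
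\end{equation*}
The sets $H_\beta(X)$ are groups, and they increase with $\beta$. We shall use four known facts.

\smallskip
(a) The factor $M_{\beta,X}$ has type III if $\beta\in I(X)$, and type I$_\infty$ otherwise. Moreover
\begin{equation}\label{eqT}
\beta\T(M_{\beta,X})=H_\beta(X),
\end{equation}
and this group differs from $\R$ when $\beta\in I(X)$. See \cite{AW} and \cite[Corollary 1.3.9]{Co1}; the computation in \cite[Lemma 2.6]{BZ} uses only that $x_i\to\infty$. Adjoining energies of finite $\beta$-mass tensors $M_{\beta,X}$ with a type I factor, and so does not change its isomorphism class.

(b) If $Y=(y_i)$ is a list with $\lvert x_i-y_i\rvert\leqslant1$ and $\sum_ie^{-\beta x_i}(x_i-y_i)^2<\infty$, then $M_{\beta,X}\cong M_{\beta,Y}$. This is the criterion of \cite[Proposition 3.10]{BZ}. It follows from \cite[Lemma 2.13]{AW} and the identity
\begin{equation*}
1-\Big(\sum_{k\geqslant0}\sqrt{(1-u)u^k(1-v)v^k}\Big)^2=\frac{(\sqrt u-\sqrt v)^2}{(1-\sqrt{uv})^2}.
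\end{equation*}

(c) Injective type III factors with separable predual are classified by their flows of weights \cite{Kr,Co2,Ha}. The group of $L^\infty$-eigenvalues of the flow is the T-group. The kernel of the flow is $\R$, $\Z\log\lambda$ or $\{0\}$ in types III$_1$, III$_\lambda$ with $0<\lambda<1$, and III$_0$ respectively \cite{CT}.

(d) Let $K_i$ be independent random variables with $\mathbb P(K_i=k)=(1-e^{-\beta x_i})e^{-k\beta x_i}$ for $k\geqslant0$. Let $\mu_{\beta,n}$ be the law of $\sum_{n\leqslant x_i<n+1}x_iK_i$. A uniformly bounded sequence $f=(f_n)_{n\geqslant0}$ in $L^\infty(\R)$ is \emph{harmonic} if
\begin{equation*}
f_n(s)=\int f_{n+1}(s+z)\,d\mu_{\beta,n}(z)\qquad(n\geqslant0).
\end{equation*}
With the supremum norm, the harmonic sequences are identified with the algebra of bounded functions on the tail boundary of the random walk with steps $\mu_{\beta,n}$. Translation defines an ergodic flow $\FF_\beta(X)$ on this algebra. The flow of weights of $M_{\beta,X}$ is the corresponding flow for the walk with all steps multiplied by $\beta$, up to a sign convention which will not matter. See \cite{CW} and \cite[\S3.1]{BV}.

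\smallskip
Thus, for $\beta\in I(X)$, the eigenvalue group of $\FF_\beta(X)$ is $H_\beta(X)$. If $\Gamma_\beta(X)$ is the kernel of $\FF_\beta(X)$, then $\beta\Gamma_\beta(X)$ is the kernel of the flow of weights. We call a flow \emph{almost periodic} if it is isomorphic to the translation flow on the dual of a countable subgroup of $\R$, with Haar measure. If $\FF_\beta(X)$ is almost periodic, then $M_{\beta,X}\cong R(\beta^{-1}H_\beta(X))$.

For $g\in L^1(\R)$ and $n\geqslant0$, consider the normal functional $\omega_{g,n}(f)=\int gf_n$. We have $\omega_{g,n}=\omega_{g*\mu_{\beta,n},n+1}$. These functionals therefore form a linear subspace of the predual, which is norm dense because it separates points. The norm of $\omega_{g,n}$ is
\begin{equation}\label{eqnorm}
\|g\|_{\beta,n}=\lim_m\|g*\mu_{\beta,n}*\cdots*\mu_{\beta,m}\|_1 .
\end{equation}
One inequality is clear. For the other, choose $f_{m+1}$ of norm one which norms the $m$-th convolution, define $f_m,\dots,f_0$ by harmonicity, and take a weak$^*$ cluster point as $m\to\infty$.

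The seminorm $\|\cdot\|_{\beta,n}$ is translation invariant and increases with $n$. It is at most $\|g*\nu\|_1$ whenever $\nu$ is the law of a sum of finitely many of the variables $x_iK_i$ with $x_i\geqslant n$. Finally, expanding the logarithm gives
\begin{equation}\label{eqL}
\widehat\mu_{\beta,n}(t)=\exp\sum_{n\leqslant x_i<n+1}\ \sum_{k\geqslant1}\frac{e^{-k\beta x_i}}{k}\,(e^{iktx_i}-1).
\end{equation}

\begin{lem}\label{basic}
{\rm(i)} One has $s\in\Gamma_\beta(X)$ if and only if $\|g_s-g\|_{\beta,n}=0$ for all $g$ and $n$.

{\rm(ii)} The flow $\FF_\beta(X)$ is almost periodic if and only if $\{g_s:s\in\R\}$ is totally bounded for $\|\cdot\|_{\beta,n}$ for all $g$ and $n$.

{\rm(iii)} The seminorms \eqref{eqnorm} do not increase when $\beta$ is lowered or energies are adjoined. Hence both operations preserve almost periodicity and can only enlarge the kernel.
\end{lem}

\begin{proof}
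The flow carries $\omega_{g,n}$ to $\omega_{g_s,n}$, which gives (i). The condition in (ii) says that all orbits in the predual are relatively compact, and this holds for an almost periodic flow. Conversely, under this condition the closure of the flow, for pointwise norm convergence on the predual, is a compact metrizable abelian group of automorphisms. It acts ergodically on an abelian von Neumann algebra, hence by translation on one of its quotients. The image of $\R$ in that quotient is dense, so the flow is almost periodic.

By \eqref{eqL}, $\mu_{\beta,n}$ is a compound Poisson law. Both operations in (iii) increase its intensity measure, and so convolve it with a probability measure.
\end{proof}

Two energies at distance $d$ produce some invariance under translation by $d$. We quantify this by extracting a fair coin from each such pair, as in the coupling of J. Mineka \cite{Mi}. Pairs of energies are called disjoint if no index $i$ is used twice.

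\begin{lem}\label{pairs}
Suppose that $X$ contains disjoint pairs $(y_j,y_j+d_j)$ with $d_j\geqslant0$ and $e^{-\beta y_j}\leqslant\frac14$. Put $w_j=e^{-\beta(y_j+d_j)}$.

{\rm(i)} If there are finitely many pairs, all with $d_j=d$ and $y_j\geqslant n$, and if $W=\sum_jw_j$, then
\begin{equation*}
\|g_d-g\|_{\beta,n}\leqslant2W^{-1/2}\|g\|_1 .
\end{equation*}

{\rm(ii)} If $d_j\to0$ and $\sum_jw_jd_j^2=\infty$, then $M_{\beta,X}\cong R_\infty$.
\end{lem}

\begin{proof}
The two variables $K_i$ attached to the $j$-th pair take each of the values $(1,0)$ and $(0,1)$ with probability at least $w_j/2$. The contribution of the pair to $\sum x_iK_i$ can therefore be sampled as follows. With probability $w_j$ the pair is \emph{active} and contributes $y_j+d_j\xi_j$, where $\xi_j\in\{0,1\}$ is a fair coin. Otherwise its contribution has some other law.

(i) Let $L$ be the number of active pairs. Given everything except the coins, the total contribution is a constant plus $d$ times a binomial variable with parameters $L$ and $\frac12$. That binomial law is unimodal, with largest atom at most $(L+1)^{-1/2}$. Its distance in $\|\cdot\|_1$ from its translate by $1$ is therefore at most $2(L+1)^{-1/2}$. The assertion follows from the Cauchy--Schwarz inequality and
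\begin{equation*}
\mathbb E\,\frac1{L+1}=\int_0^1\prod_j(1-w_j+w_jz)\,dz\leqslant\int_0^1e^{-W(1-z)}\,dz\leqslant\frac1W .
\end{equation*}

(ii) Clearly $\beta\in I(X)$. Fix $s\in\R$, $n$ and $\eps>0$, and discard the finitely many pairs with $y_j<n$ or $d_j>\eps$. Run two copies of the successive contributions, with opposite coins and with all other choices equal. The difference of the partial sums has independent symmetric increments bounded by $\eps$, whose variances $w_jd_j^2$ have infinite sum. Almost surely it is unbounded above and below, so it comes within $\eps$ of $s$. From the first such time on, use equal coins. This coupling gives
\begin{equation*}
\|g_s-g\|_{\beta,n}\leqslant\sup_{\lvert u\rvert\leqslant\eps}\|g_u-g\|_1 .
\end{equation*}
Letting $\eps\to0$ we get $\Gamma_\beta(X)=\R$.
\end{proof}

\section{The type III$_1$ range and primes in short intervals}

Two classical estimates suffice. The Brun--Titchmarsh inequality \cite{MV} states that
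\begin{equation}\label{BT}
\pi(y+h)-\pi(y)\leqslant2h/\log h\qquad(y>0,\ h>1).
\end{equation}
Ingham's asymptotic formula for primes in intervals of length $y^\theta$, $\theta>5/8$ \cite{In}, implies that for all large $y$
\begin{equation}\label{Ing}
\pi(y+h)-\pi(y)\geqslant h/(2\log y)\qquad(y^{0.65}\leqslant h\leqslant y).
\end{equation}

\begin{prop}\label{spread}
If $\SSS\subset\PP$ and $\beta\in(0,1]\setminus D(\SSS)$, then $M_{\beta,\SSS}\cong R_\infty$.
\end{prop}

\begin{proof}
Write $N_n=N_n(\SSS)$ and $J=\{n:N_n\geqslant e^{n/2}\}$. The terms with $n\notin J$ in the series defining $D(\SSS)$ have finite sum. We can therefore choose $\eps_n\to0$ with $\eps_n\geqslant1/n$ and
\begin{equation}\label{eqdiv}
\sum_{n\in J}\eps_n^2\,n^2N_n^3\,e^{-(2+\beta)n}=\infty .
\end{equation}

Let $n\in J$ be large and put $r=\lfloor\eps_nN_n\rfloor\geqslant e^{n/3}$. Order $\SSS\cap[e^n,e^{n+1})$ increasingly and cut it into $m=\lfloor N_n/2r\rfloor\geqslant N_n/4r$ consecutive runs of $2r$ elements, ignoring the remainder. The logarithmic lengths of the runs add up to at most $1$. Hence at least half of the runs have logarithmic length at most $2/m\leqslant8\eps_n$. In each of these, pair the $j$-th element with the $(j+r)$-th, for $1\leqslant j\leqslant r$. This gives at least $N_n/8$ disjoint pairs $p<p'$ with $\log(p'/p)\leqslant8\eps_n$.

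Each interval $(p,p']$ contains at least $r$ primes. By \eqref{BT}, $p'-p\geqslant\frac12r\log r\geqslant rn/6$, so
\begin{equation*}
\log(p'/p)\geqslant(p'-p)/p'\gg\eps_nnN_ne^{-n}.
\end{equation*}
The sum of $(p')^{-\beta}\log^2(p'/p)$ over these pairs is thus at least a constant times the $n$-th term of \eqref{eqdiv}. Lemma \ref{pairs}(ii) applies.
\end{proof}

\begin{cor}\label{third}
If $M_{\beta,\SSS}$ has type {\rm III} and $0<\alpha<3\beta-2$, then $M_{\alpha,\SSS}\cong R_\infty$.
\end{cor}

\begin{proof}
If $\alpha\in D(\SSS)$, then $N_n(\SSS)=O(e^{(2+\alpha)n/3})$. As $(2+\alpha)/3<\beta$, the $\beta$-mass of $\SSS$ would be finite. Hence $\alpha\notin D(\SSS)$.
\end{proof}

Replacing energies by logarithms of nearby primes is the method of \cite[\S\S3--4]{BZ}. The point of the next proposition is that one replacement serves for every $\beta\in D(X)$.

\begin{prop}\label{match}
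For every list $X$ there is an infinite set $\SSS\subset\PP$ with $D(\SSS)=D(X)$ and $M_{\beta,\SSS}\cong M_{\beta,X}$ for all $\beta\in D(X)$. If $D(X)\neq\emptyset$ and $N_n(X)=o(e^n/n)$, one can also arrange that $N_n(\SSS)=N_n(X)$ for all large $n$.
\end{prop}

\begin{proof}
The prime number theorem gives $D(\PP)=\emptyset$. We may therefore assume that $D(X)\neq\emptyset$, so that $1\in D(X)$.

Call $n\geqslant1$ crowded if $N_n(X)>e^n/8n$. For every crowded $n$, delete energies from $[n,n+1)$ until $\lfloor e^n/8n\rfloor$ remain. We claim that this changes neither $D(X)$ nor the factors $M_{\beta,X}$ with $\beta\in D(X)$. This is clear if only finitely many $n$ are crowded. Otherwise $D(X)=\{1\}$ both before and after the deletion. The deleted energies then have finite $1$-mass, since
\begin{equation*}
N_n(X)e^{-n}\leqslant64n^2N_n(X)^3e^{-3n}
\end{equation*}
for crowded $n$. The claim follows from \S2(a).

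We may thus assume that $N_n=N_n(X)\leqslant e^n/8n$. Discarding finitely many energies, we need only consider large $n$. Put
\begin{equation*}
h_n=4nN_n+e^{0.65(n+1)}\leqslant e^n .
\end{equation*}
If $n\leqslant x_i<n+1$, then $e^{x_i}$ lies in a subinterval of $[e^n,e^{n+1})$ of length $h_n$. By \eqref{Ing} this subinterval contains at least $N_n$ primes. Treating the $N_n$ energies in turn, we can assign to them distinct primes $p_i\in[e^n,e^{n+1})$ with $\lvert\log p_i-x_i\rvert\leqslant h_ne^{-n}$.

Let $\SSS$ consist of all the $p_i$. Then $N_n(\SSS)=N_n$, so $D(\SSS)=D(X)$. For $\beta\in D(X)$,
\begin{equation*}
\sum_ie^{-\beta x_i}(\log p_i-x_i)^2\ll\sum_nn^2N_n^3e^{-(2+\beta)n}+\sum_nN_ne^{-(\beta+0.7)n}.
\end{equation*}
The first series on the right converges by assumption. So does the second, because $N_n=O(e^{(2+\beta)n/3})$ and $\frac23<0.7$. Now apply \S2(b).
\end{proof}

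\begin{proof}[Proof of Theorem \ref{C}]
Given $\SSS$, take $X=(\log p)_{p\in\SSS}$ and use Proposition \ref{spread}. Given $X$, take $\SSS$ from Proposition \ref{match} and use Proposition \ref{spread} outside $D(\SSS)=D(X)$.
\end{proof}

\section{T-groups at two temperatures}

In this section $X$ is any list, $0<\alpha<\beta\leqslant1$, and we write $H_\beta$ for $H_\beta(X)$. We give $H_\beta$ the invariant metric
\begin{equation*}
d_\beta(t,t')=\lvert t-t'\rvert+\psi_\beta(t-t')^{1/2}.
\end{equation*}
The map $t\mapsto\big(t,(\frac12e^{-\beta x_i/2}(e^{itx_i}-1))_i\big)$ is an isometry onto a closed subset of $\R\times\ell^2$, so $H_\beta$ is a Polish group. By Baire's theorem it is countable if and only if it is discrete. Polish topologies on eigenvalue groups are a standard tool; see \cite[\S2.6]{Aa}.

\begin{lem}\label{rank}
If $H_\beta$ is countable, then $H_\alpha$ has rank at most one.
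\end{lem}

\begin{proof}
Suppose that $t>0$ and $\omega t$ belong to $H_\alpha$, with $\omega$ irrational. Choose integers $q_j\to\infty$ with $\|q_j\omega\|=\min_{1\leqslant n\leqslant q_j}\|n\omega\|$. Let $\eta_j$ be $q_j\omega$ minus its nearest integer, so that $0\neq\eta_j\to0$. Distinguishing the cases $n\leqslant q_j$ and $n>q_j$, we get for every integer $n\geqslant0$
\begin{equation*}
\|n\eta_j\|\leqslant\min(n\|q_j\omega\|,\,q_j\|n\omega\|)\leqslant n\|n\omega\| .
\end{equation*}
If $y>0$ and $n$ is an integer nearest to $y$, it follows that
\begin{equation*}
\|\eta_jy\|\leqslant n\|n\omega\|+\|y\|\leqslant(y+1)\big(\|\omega y\|+\lvert\omega\rvert\,\|y\|\big)+\|y\| .
\end{equation*}
Taking $y=tx_i/2\pi$, we obtain a constant $C$, independent of $i$ and $j$, such that
\begin{equation*}
e^{-\beta x_i}\sin^2(\eta_jtx_i/2)\leqslant Ce^{-\alpha x_i}\big(\sin^2(tx_i/2)+\sin^2(\omega tx_i/2)\big).
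\end{equation*}
Here we used that $(1+x)^2e^{-(\beta-\alpha)x}$ is bounded. By dominated convergence $d_\beta(\eta_jt,0)\to0$, so $H_\beta$ is not discrete.
\end{proof}

\begin{lem}\label{strict}
If $\beta\in I(X)$ and $H_\alpha=H_\beta$, then $H_\beta$ is countable.
\end{lem}

\begin{proof}
The identity $H_\alpha\to H_\beta$ is a continuous bijective homomorphism of Polish groups, hence a homeomorphism. Thus $V=\{t:d_\alpha(t,0)\leqslant1\}$ is a neighbourhood of $0$ in $H_\beta$. It is compact in $\R$ by Fatou's lemma. For $t,t'\in V$ and $r>0$,
\begin{equation*}
\sum_{x_i>r}e^{-\beta x_i}\sin^2((t-t')x_i/2)\leqslant4e^{-(\beta-\alpha)r}.
\end{equation*}
So ordinary convergence in $V$ implies convergence for $d_\beta$, and $V$ is compact in $H_\beta$.

The locally compact abelian group $H_\beta$ has an open subgroup of the form $\R^k\times K$ with $K$ compact. Since $H_\beta$ injects continuously into $\R$, the group $K$ is trivial. If $k\geqslant1$, then $H_\beta$ contains a non-trivial connected subgroup of $\R$, contrary to $H_\beta\neq\R$. Hence $H_\beta$ is discrete.
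\end{proof}

The next theorem rests on the following observation. Lowering $\beta$ to $\alpha$ multiplies the mass near $n$ by about $e^{(\beta-\alpha)n}$. A frequency which is slightly damped by $\mu_{\beta,n}$ is then damped doubly exponentially by $\mu_{\alpha,n}$, and this is enough to remove it at a negligible cost in $L^1$.

\begin{thm}\label{smooth}
If $H_\beta$ is countable, then $\FF_\alpha(X)$ is almost periodic.
\end{thm}

\begin{proof}
We verify Lemma \ref{basic}(ii). By density we may assume that $\|g\|_1\leqslant1$ and that $\widehat g$ has compact support. Choose $w\in C_c^\infty(\R)$ equal to $1$ on $\supp\widehat g$. Choose also a smooth function $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $n\geqslant1$ put
\begin{equation*}
\psi_{\beta,n}(t)=\sum_{n\leqslant x_i<n+1}e^{-\beta x_i}\sin^2(tx_i/2),\qquad
r_n(t)=w(t)\,\chi(n^2\psi_{\beta,n}(t))\,\widehat\mu_{\alpha,n}(t).
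\end{equation*}

Let $\delta=\beta-\alpha$. Keeping only the terms $k=1$ in the real part of the exponent in \eqref{eqL}, we find
\begin{equation*}
\lvert\widehat\mu_{\alpha,n}(t)\rvert\leqslant\exp(-2e^{\delta n}\psi_{\beta,n}(t)).
\end{equation*}
On the support of $r_n$ this is at most $\exp(-e^{\delta n}/n^2)$. The derivatives of $\psi_{\beta,n}$ and of the exponent in \eqref{eqL} are bounded by $e^{O(n)}$ uniformly in $t$, because $N_n(X)$ grows at most exponentially. By the Cauchy--Schwarz inequality and Plancherel's theorem, $r_n=\widehat\rho_n$ for a function $\rho_n\in L^1(\R)$ with
\begin{equation*}
\|\rho_n\|_1\ll\|r_n\|_2+\|r_n'\|_2\leqslant\exp\big(O(n)-e^{\delta n}/n^2\big).
\end{equation*}
In particular $\sum_n\|\rho_n\|_1<\infty$.

Fix $n_0\geqslant0$ and $\eps\in(0,1)$. Choose $n_1>n_0$ with $\prod_{n\geqslant n_1}(1+\|\rho_n\|_1)\leqslant1+\eps$. For $m\geqslant n_1$ set
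\begin{equation*}
\kappa_m=\mu_{\alpha,n_1}*\cdots*\mu_{\alpha,m},\qquad
\kappa_m'=(\mu_{\alpha,n_1}-\rho_{n_1})*\cdots*(\mu_{\alpha,m}-\rho_m).
\end{equation*}
Then $\|\kappa_m-\kappa_m'\|_1\leqslant\eps$, and the Fourier transform of $g*\kappa_m'$ vanishes outside the compact set
\begin{equation*}
P_m=\{t\in\supp\widehat g:\psi_{\beta,n}(t)\leqslant n^{-2}\text{ for }n_1\leqslant n\leqslant m\}.
\end{equation*}
The compact set $P=\bigcap_mP_m$ lies in $H_\beta$. For $t,t'\in P$ and $n\geqslant n_1$ we have $\psi_{\beta,n}(t-t')\leqslant4n^{-2}$, so $P$ is also compact for $d_\beta$. Since $H_\beta$ is discrete, $P$ is finite.

Let $f$ be a harmonic sequence for $(\mu_{\alpha,n})_n$ of norm at most $1$, and put
\begin{equation*}
F(s)=\int g_sf_{n_1}=\int(g*\kappa_m)_sf_{m+1},\qquad F_m(s)=\int(g*\kappa_m')_sf_{m+1}.
\end{equation*}
Then $\lvert F\rvert\leqslant1$ and $\lvert F-F_m\rvert\leqslant\eps$. Let $F_\infty$ be a weak$^*$ cluster point of $(F_m)$ in $L^\infty(\R)$, so that $\|F-F_\infty\|_\infty\leqslant\eps$. If $\varphi$ is a Schwartz function with $\widehat\varphi\in C_c^\infty(\R\setminus P)$, then $\widehat\varphi$ vanishes on $P_m$ for large $m$, and
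\begin{equation*}
\int\varphi F_m=\int(\varphi*g*\kappa_m')f_{m+1}=0 .
\end{equation*}
Hence $\int\varphi F_\infty=0$. A bounded function whose distributional Fourier transform has finite support is a trigonometric polynomial. Thus $F_\infty(s)=\sum_{t\in P}c_te^{its}$, and $\lvert c_t\rvert\leqslant\|F_\infty\|_\infty\leqslant2$.

The function $F$ is continuous and $P$ does not depend on $f$. Taking the supremum over $f$, we obtain for all $s,s'\in\R$
\begin{equation*}
\|g_s-g_{s'}\|_{\alpha,n_0}\leqslant\|g_s-g_{s'}\|_{\alpha,n_1}\leqslant2\eps+2\sum_{t\in P}\lvert e^{its}-e^{its'}\rvert .
\end{equation*}
The translates of $g$ therefore have a finite $3\eps$-net for $\|\cdot\|_{\alpha,n_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
In view of \eqref{eqT}, part (i) follows from Theorem \ref{smooth} and Lemma \ref{rank}, and part (ii) from Lemma \ref{strict}.
\end{proof}

\begin{cor}
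Let $\SSS\subset\PP$ and let $M$ be a type {\rm III} factor other than $R_\infty$. Then the set $E=\{\beta\in(0,1]:M_{\beta,\SSS}\cong M\}$ has Lebesgue measure $0$.
\end{cor}

\begin{proof}
If $\T(M)=\{0\}$, then $E$ has at most one point by Theorem \ref{D}(i). Otherwise take $0\neq t\in\T(M)$. For $\beta\in E$, the set $t\,(E\cap(0,\beta])$ is contained in $H_\beta(\SSS)$. This is a proper Borel subgroup of $\R$, hence a null set. Countably many of the sets $E\cap(0,\beta]$ cover $E$.
\end{proof}

\section{A realization result for types and T-groups}

Fix $\sigma\in(0,1]$, and let $I$ be one of the intervals $(0,\sigma)$ and $(0,\sigma]$. For $b>0$ and large $x$ put
\begin{equation*}
m_b(x)=\lfloor e^{bx}/(x\log x)\rfloor .
\end{equation*}

\begin{defn}
A family $X$ of energies is \emph{thin} if $N_n(X)=O(e^{\sigma n}/(n\log n))$.
\end{defn}

A finite union of thin families is thin. If $X$ is a thin list, then $I(X)\subset(0,\sigma]$. Moreover, since $\sum_n1/(n\log^3n)<\infty$,
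\begin{equation}\label{eqthin}
\{\beta\in(0,1]:\beta\geqslant3\sigma-2\}\subset D(X).
\end{equation}

We first construct almost periodic flows on all of $I$, with eigenvalue groups which may be too large. The unwanted eigenvalues are removed afterwards.

\begin{prop}\label{top}
Let $H_-\subset H_+$ be countable subgroups of $\R$, with $H_-$ of rank one. There is a thin list $X$ with $I(X)=I$ such that, for every $\beta\in I$, the flow $\FF_\beta(X)$ is almost periodic and
\begin{equation*}
H_-\subset H_\beta(X)\subset H_+ .
\end{equation*}
If $\sigma\in I$, then moreover $H_\sigma(X)=H_+$.
\end{prop}

\begin{proof}
Write $H_-=\bigcup_{k\geqslant1}(2\pi/\gamma_k)\Z$, where $\gamma_k>0$ and $\gamma_{k+1}/\gamma_k$ is an integer. Repeating terms if necessary, we may assume that $\gamma_{k+1}/\gamma_k\leqslant k$. Enumerate $H_+$ as $\{2\pi\theta_j:j\geqslant1\}$ and put
\begin{equation*}
U_k=\{s\in\gamma_k\Z:\|\theta_js\|\leqslant2^{j^2-k}\text{ for all }j\geqslant1\}.
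\end{equation*}
The sets $U_k$ are symmetric and decreasing. The conditions with $j^2\geqslant k$ are empty, so $U_k$ is a Bohr set in $\gamma_k\Z$. In particular it has bounded gaps.

\emph{Step 1: small generating sets.} Classify the elements $s\in U_k$ by their residue modulo $\gamma_{k+1}$ and, for each $j\leqslant\sqrt k$, by which of four arcs of length at most $2^{j^2-k-1}$ contains $\theta_js$ modulo $1$. There are at most $k4^{\sqrt k}$ classes, and two elements of one class differ by an element of $U_{k+1}$. Let $C_k^0\subset U_k$ be a set of representatives. For $s\in U_k$ and $m>k$ we can then write
\begin{equation*}
s=d_k+\cdots+d_{m-1}+r,\qquad d_l\in C_l^0,\quad r\in U_m .
\end{equation*}
There are countably many pairs $(k,s)$ with $s\in U_k$. Assign to them distinct integers $m>k$, and adjoin to $C_m^0$ the corresponding remainder $r$. We obtain sets $C_k\subset U_k$ with
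\begin{equation}\label{eqC}
1\leqslant\lvert C_k\rvert\leqslant k4^{\sqrt k}+1,\qquad U_k\subset\bigcup_{m>k}(C_k+\cdots+C_m).
\end{equation}

\emph{Step 2: the list.} Put $b_k=\sigma$ if $\sigma\in I$, and $b_k=(1-2^{-k})\sigma$ otherwise. At stage $k$ we treat the elements $d\in C_k$ in turn. Choose $l\geqslant k$ with $e^{\lvert d\rvert}4^{-l}\leqslant4^{-k}$. Since $U_l$ has bounded gaps, the sum of $1/(y\log y)$ over its large positive elements diverges. We can therefore choose a finite set $E\subset U_l$, with $\min E$ as large as we wish, such that
\begin{equation}\label{eqW}
k^4\leqslant\sum_{y\in E}m_{b_k}(y)\,e^{-b_k(y+\lvert d\rvert)}\leqslant2k^4 .
\end{equation}
We require that $\min E$ exceed all energies chosen earlier by at least $1$, that $e^{-b_k\min E}\leqslant\frac14$, and that $m_{b_k}$ be non-decreasing beyond $\min E$. For each $y\in E$, put into $X$ exactly $m_{b_k}(y)$ copies of the pair $(y,y+\lvert d\rvert)$.

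The $b_k$-mass of these energies is at most $2k^4(1+e^{\lvert d\rvert})$, wherever $E$ is placed. If $\sigma\notin I$, we can thus also require that the whole of stage $k$ have $\sigma$-mass at most $2^{-k}$.

All energies belong to $\gamma_1\Z$, and each value $z$ occurs at most $2m_\sigma(z)$ times. Hence $X$ is thin. Every $\beta\in I$ satisfies $\beta\leqslant b_k$ for large $k$, so \eqref{eqW} and the preceding paragraph give $I(X)=I$.

\emph{Step 3: the prescribed eigenvalues.} The energies of stage $k$ lie in $\gamma_k\Z$. For $t\in H_-$ the series $\psi_\beta(t)$ therefore has finitely many non-zero terms, and $H_-\subset H_\beta(X)$.

Suppose that $\sigma\in I$. For $y\in E$ we have $\|\theta_jy\|\leqslant2^{j^2-l}$ and $\|\theta_j(y+\lvert d\rvert)\|\leqslant2\cdot2^{j^2-k}$. The energies attached to $(k,d)$ thus contribute to $\psi_\sigma(2\pi\theta_j)$ at most
\begin{equation*}
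2\pi^2k^4\big(e^{\lvert d\rvert}4^{j^2-l}+4\cdot4^{j^2-k}\big)\leqslant10\pi^2k^44^{j^2-k}.
\end{equation*}
By \eqref{eqC} the sum over $k$ and $d$ converges. Hence $H_+\subset H_\sigma(X)$.

\emph{Step 4: the flow.} Fix $\beta\in I$, $n$ and $g$. For large $k$ we have $b_k\geqslant\beta$, and all energies of stage $k$ exceed $n$. Lemmas \ref{basic}(iii) and \ref{pairs}(i), together with \eqref{eqW}, give
\begin{equation*}
\|g_d-g\|_{\beta,n}\leqslant\|g_d-g\|_{b_k,n}\leqslant2k^{-2}\|g\|_1\qquad(d\in C_k).
\end{equation*}
By \eqref{eqC} and the triangle inequality,
\begin{equation}\label{eqU}
\sup_{s\in U_k}\|g_s-g\|_{\beta,n}\leqslant2\|g\|_1\sum_{m\geqslant k}m^{-2}\longrightarrow0\qquad(k\to\infty).
\end{equation}
Since $U_k$ has bounded gaps and $s\mapsto g_s$ is continuous, the translates of $g$ are totally bounded. So $\FF_\beta(X)$ is almost periodic.

Finally let $t\in H_\beta(X)$. Evaluating the functionals $\omega_{g_s,n}$ on an eigenvector with eigenvalue $t$, we deduce from \eqref{eqU} that $\sup_{s\in U_k}\lvert e^{its}-1\rvert\to0$. Each set $U_k+(-\eps,\eps)$ is a neighbourhood of $0$ for the topology on $\R$ defined by the characters in $H_+$, because $2\pi/\gamma_k\in H_+$. Thus $s\mapsto e^{its}$ is continuous for this topology, and extends to a character of the compact dual of $H_+$. By Pontryagin duality $t\in H_+$.
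\end{proof}

By Theorem \ref{smooth}, if all the T-groups on $I$ are countable, then type III$_0$ with a cyclic T-group can occur only at $\sigma$. It does occur there.

\begin{prop}\label{zero}
Let $I=(0,\sigma]$ and let $H$ be a cyclic subgroup of $\R$. There is a thin list $X$ such that $M_{\sigma,X}$ has type ${\rm III}_0$ and $H_\beta(X)=H$ for all $\beta\in I$.
\end{prop}

\begin{proof}
If $H=(2\pi/\gamma)\Z$ with $\gamma>0$, put $\eta_k=\gamma$ for all $k$. If $H=\{0\}$, put $\gamma=1$ and let $\eta_k$ be $1$ for even $k$ and $\sqrt2$ for odd $k$.

At stage $k$, let $A_k$ be the sum of the largest energies of the preceding stages, and choose $L_k\in\gamma\Z$ with $L_k\geqslant A_k+k$. Choose a finite set $E_k$ of large positive multiples of $3L_k+2\gamma$ with
\begin{equation*}
\frac1k\leqslant\sum_{y\in E_k}\frac1{y\log y}\leqslant\frac2k .
\end{equation*}
For $y\in E_k$, put into $X$ each of the three energies
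\begin{equation*}
z_1=y,\qquad z_2=y+L_k,\qquad z_3=y+2L_k+\eta_k,
\end{equation*}
giving $z_r$ the multiplicity $m_\sigma(z_r)$. We take $\min E_k$ so large that each $m_\sigma(z_r)e^{-\sigma z_r}$ lies between $1/(2y\log y)$ and $1/(y\log y)$. Then $X$ is thin, and stage $k$ has $\sigma$-mass between $3/2k$ and $6/k$. Hence $I(X)=I$.

From $\eta_k=z_1-2z_2+z_3$ we get $\sin^2(t\eta_k/2)\leqslant6\sum_r\sin^2(tz_r/2)$, and therefore
\begin{equation*}
\psi_\sigma(t)\geqslant\sum_k\frac{\sin^2(t\eta_k/2)}{12k}.
\end{equation*}
So $H_\sigma(X)\subset H$. If $H\neq\{0\}$, all energies lie in $\gamma\Z$. In both cases it follows that $H_\beta(X)=H$ for every $\beta\in I$.

It remains to show that no $s\neq0$ belongs to $\Gamma_\sigma(X)$. At $\beta=\sigma$, the probability that the variables $K_i$ of stage $k$ add up to at least $2$ is bounded by the square of the $\sigma$-mass of that stage, hence by $36/k^2$. Choose $k_0>2\lvert s\rvert$ with $\sum_{k\geqslant k_0}36/k^2\leqslant\frac14$, and choose $n$ larger than all energies of the stages before $k_0$.

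Let $Z$ be the set of finite sums which use at most one energy from each stage $k\geqslant k_0$. Every measure $\kappa=\mu_{\sigma,n}*\cdots*\mu_{\sigma,m}$ satisfies $\kappa(Z)\geqslant\frac34$. The distinct energies of stage $k$, together with $0$, are at least $L_k$ apart. Considering the last stage at which two sums differ, we see that distinct points of $Z$ are at least $k_0$ apart. The set $Z+[0,\lvert s\rvert/2]$ is thus disjoint from its translate by $s$. If $g$ is the uniform probability density on $[0,\lvert s\rvert/2]$, it follows that $\|(g_s-g)*\kappa\|_1\geqslant1$. By Lemma \ref{basic}(i), $s\notin\Gamma_\sigma(X)$.
\end{proof}

\begin{lem}\label{cut}
Let $H_+$ be a countable subgroup of $\R$, and let $(\Lambda_\beta)_{0<\beta<\sigma}$ be an increasing family of subgroups of $H_+$ of rank at most one. There is a thin family $Y$, possibly empty, of finite $\sigma$-mass, such that for $0<\beta<\sigma$ and $t\in H_+$,
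\begin{equation}\label{eqY}
\sum_{y\in Y}e^{-\beta y}\sin^2(ty/2)<\infty\quad\Longleftrightarrow\quad t\in\Lambda_\beta .
\end{equation}
\end{lem}

\begin{proof}
For $t\in H_+$, the set $J_t=\{\beta\in(0,\sigma):t\notin\Lambda_\beta\}$ is an initial segment of $(0,\sigma)$. Let $c(t)$ be its supremum, with $c(t)=0$ if it is empty. If all $J_t$ are empty, take $Y$ empty. Otherwise choose a countable cofinal subset of each $J_t$. Let $(t_k,b_k)_{k\geqslant1}$ run through the pairs consisting of an element $t$ and a point of that subset, each pair occurring infinitely often. Let $F_k$ be finite sets increasing to $H_+$.

The set $F_k\cap\Lambda_{b_k}$ generates a cyclic group which does not contain $t_k$. The annihilator of this group is a lattice or $\R$, and the character $y\mapsto e^{it_ky}$ is non-trivial on it. Hence $\sin^2(t_ky/2)$ has mean value $\frac12$ there, and there are arbitrarily large $y_k$ with
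\begin{equation*}
\sin^2(t_ky_k/2)\geqslant\tfrac13,\qquad\sin(ty_k/2)=0\quad\text{for }t\in F_k\cap\Lambda_{b_k}.
\end{equation*}
Choose them so large that $y_k\geqslant y_{k-1}+1$ (where $y_0=1$), that $\lceil e^{b_ky_k}\rceil\leqslant m_\sigma(y_k)$, and that
\begin{equation}\label{eqfar}
(c-b_k)y_k\geqslant k\quad\text{whenever }c\in\{\sigma\}\cup\{c(t):t\in F_k\}\text{ and }c>b_k .
\end{equation}
Let $Y$ contain $y_k$ with multiplicity $\lceil e^{b_ky_k}\rceil$. The copies of $y_k$ have $\beta$-mass between $e^{(b_k-\beta)y_k}$ and $2e^{(b_k-\beta)y_k}$. Thus $Y$ is thin, and it has finite $\sigma$-mass by \eqref{eqfar}.

If $t\notin\Lambda_\beta$, there are infinitely many $k$ with $t_k=t$ and $b_k\geqslant\beta$. Each of them contributes at least $\frac13$ to the series in \eqref{eqY}.

If $t\in\Lambda_\beta$, then $\beta\geqslant c(t)$. Let $k$ be so large that $t\in F_k$. The copies of $y_k$ contribute nothing unless $b_k\in J_t$. If $b_k\in J_t$ and $b_k<c(t)$, they contribute at most $2e^{-k}$ by \eqref{eqfar}. If $b_k\in J_t$ and $b_k=c(t)$, then $\beta>c(t)$, and they contribute at most $2e^{-(\beta-c(t))k}$. So the series converges.
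\end{proof}

\begin{thm}\label{real}
Let $(\Lambda_\beta)_{\beta\in I}$ be an increasing family of countable subgroups of $\R$. Suppose that $\Lambda_\beta$ has rank at most one for $\beta<\sigma$, and is trivial for $\beta<3\sigma-2$. Then there is a set $\SSS$ of density $0$ in $\PP$ with $I(\SSS)=I$ and
\begin{equation*}
M_{\beta,\SSS}\cong R(\beta^{-1}\Lambda_\beta)\qquad(\beta\in I).
\end{equation*}
If $\sigma\in I$ and $\Lambda_\sigma$ is cyclic, one can instead make $M_{\sigma,\SSS}$ a type ${\rm III}_0$ factor with {\rm T}-group $\sigma^{-1}\Lambda_\sigma$, keeping the same factors for $\beta<\sigma$.
\end{thm}

\begin{proof}
The group $H_+=\bigcup_{\beta\in I}\Lambda_\beta$ is countable, since $I$ has a countable cofinal subset. Suppose that $H_+\neq\{0\}$. Let $H_-=\bigcup_{\beta<\sigma}\Lambda_\beta$ if this group is non-trivial, and let $H_-$ be any infinite cyclic subgroup of $H_+$ otherwise. Take $X$ from Proposition \ref{top}. If $H_+=\{0\}$, let $X$ be the union of the two lists which that proposition provides for $H_-=H_+=\Z$ and for $H_-=H_+=\sqrt2\,\Z$.

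In both cases $X$ is thin and $I(X)=I$. For $\beta\in I$ the flow $\FF_\beta(X)$ is almost periodic, by Lemma \ref{basic}(iii) in the second case, and
\begin{equation}\label{eqsand}
\Lambda_\beta\subset H_\beta(X)\subset H_+ .
\end{equation}
Take $Y$ from Lemma \ref{cut} and put $X'=X\sqcup Y$. Then $X'$ is thin and $I(X')=I$. By \eqref{eqY} and \eqref{eqsand}, $H_\beta(X')=\Lambda_\beta$ for $\beta<\sigma$. The same holds at $\sigma$ if $\sigma\in I$, because then $\Lambda_\sigma=H_+$ and $Y$ has finite $\sigma$-mass. By Lemma \ref{basic}(iii), $M_{\beta,X'}\cong R(\beta^{-1}\Lambda_\beta)$ for all $\beta\in I$.

Apply Proposition \ref{match} to $X'$. The resulting set satisfies $N_n(\SSS)=N_n(X')$ for large $n$, so it has density $0$ in $\PP$ and $I(\SSS)=I$. By \eqref{eqthin}, $M_{\beta,\SSS}\cong M_{\beta,X'}$ for $\beta\geqslant3\sigma-2$. For $\beta<3\sigma-2$, Corollary \ref{third} gives $M_{\beta,\SSS}\cong R_\infty=R(\beta^{-1}\Lambda_\beta)$.

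For the last assertion, take $X$ from Proposition \ref{zero} with $H=\Lambda_\sigma$. Then \eqref{eqsand} still holds, and the flows $\FF_\beta(X)$ with $\beta<\sigma$ are almost periodic by Theorem \ref{smooth}. Since $M_{\sigma,X'}\cong M_{\sigma,X}$, the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\SSS$ exists. A countable T-group excludes type I, so $B\subset I(\SSS)$. Conditions (i), (ii) and (iii) follow from \eqref{eqT}, Lemma \ref{rank} and Corollary \ref{third} respectively.

Conversely, put $\sigma=\sup B$ and $I=\bigcup_{\beta\in B}(0,\beta]$. For $\alpha\in I$ define
\begin{equation*}
\Lambda_\alpha=\{0\}\cup\bigcup_{\beta\in B,\ \beta\leqslant\alpha}\beta G_\beta .
\end{equation*}
By (i) this is an increasing family of groups, and $\Lambda_\beta=\beta G_\beta$ for $\beta\in B$. If $\alpha<\sigma$, then $B$ has an element larger than $\alpha$. By (ii), $\Lambda_\alpha$ then has rank at most one, and in particular is countable. If $\alpha<3\sigma-2$, then $\alpha<3\beta'-2\leqslant\beta'$ for some $\beta'\in B$, so $\Lambda_\alpha=\{0\}$ by (iii). Finally, if $\sigma\in I$, then $\sigma\in B$ and $\Lambda_\sigma$ is countable. Theorem \ref{real} applies.
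\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\beta\in B$ let $\Gamma_\beta$ be $\R$, $\beta^{-1}\Z\log\lambda(\beta)$ or $\{0\}$ according as $\lambda(\beta)=1$, $0<\lambda(\beta)<1$ or $\lambda(\beta)=0$. Condition (ii) says exactly that $\Gamma_\beta$ decreases with $\beta$. It is necessary by Lemma \ref{basic}(iii), and (i) is necessary by Corollary \ref{third}.

Conversely, assume (i) and (ii). When $\lambda(\beta)>0$, let
\begin{equation*}
\Lambda_\beta=\{t\in\R:t\Gamma_\beta\subset2\pi\Z\}.
\end{equation*}
These cyclic groups form a chain, so they all lie in $\Q t_0$ for some $t_0\neq0$. When $\lambda(\beta)=0$, let $\Lambda_\beta=\Q t_0$. The groups $G_\beta=\beta^{-1}\Lambda_\beta$ satisfy the conditions of Theorem \ref{B}, and $R(G_\beta)$ has type III$_{\lambda(\beta)}$.
\end{proof}

The two invariants can now be described jointly.

\begin{cor}
Let $(G_\beta)_{\beta\in B}$ satisfy the conditions of Theorem \ref{B}, and consider the sets $\SSS\subset\PP$ with $\T(M_{\beta,\SSS})=G_\beta$ for all $\beta\in B$.
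\begin{itemize}
\item[(i)] If $\beta\in B$ is not the largest element of $B$, then $M_{\beta,\SSS}\cong R(G_\beta)$ for every such $\SSS$.
\item[(ii)] If $\beta$ is the largest element of $B$, then the types of $M_{\beta,\SSS}$ which occur are exactly ${\rm III}_0$ and the type of $R(G_\beta)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem \ref{D}(i). An injective factor of type III$_\lambda$ with $\lambda>0$ is $R(G)$, where $G$ is its T-group, and $G$ is cyclic. So no other type is possible in (ii). Both of the stated types occur by Theorem \ref{real}, applied as in the proof of Theorem \ref{B}.
\end{proof}

\begin{rem}
Case (ii) of Theorem \ref{D} occurs on whole intervals. Let $\sigma<1$, and let $X$ contain large integers $z_k$ with multiplicities $m_\sigma(z_k)$, where $z_k$ divides $z_{k+1}$. If $z_k$ grows fast enough, then $X$ is thin, $I(X)=(0,\sigma)$, and for every $\beta$
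\begin{equation*}
\psi_\beta(2\pi/z_k)\leqslant\sum_{l<k}m_\sigma(z_l)(\pi z_l/z_k)^2\longrightarrow0 .
\end{equation*}
No $H_\beta(X)$ is discrete, so all these groups are uncountable. By Proposition \ref{match} and \eqref{eqthin}, there is a set of primes $\SSS$ for which the groups $\beta\T(M_{\beta,\SSS})$ are uncountable, hence strictly increasing, as $\beta$ runs over $(0,\sigma)\cap[3\sigma-2,\sigma)$.
\end{rem}

\end{document}
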